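\documentclass{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title{Worst-Case Simultaneous Inference After Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The post-selection inference (PoSI) constant is the smallest critical value that protects regression confidence intervals against every variable selection rule. For $p$ predictors, \citet{berk2013} placed its largest possible value between $0.6363\sqrt p$ and $\sqrt{3p}/2$, to first order. The upper bound comes from counting test statistics, and they left open whether any design attains it. We show that none does, and we raise the lower bound to $\sqrt{2p/\pi}\approx0.798\sqrt p$. More generally, for searches over models of size at most $s\to\infty$, the counting bound is attained if and only if $s/p\to0$. This gives the exact first-order worst case for sparse searches at every rank. The proofs condition on the outcome of selection, as \citet{fithian2014} also do, and study the randomness that remains.
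\end{abstract}

\section{Introduction}\label{sec:intro}

An analyst who picks a regression model after looking at the response has two main ways to repair her confidence intervals:
\begin{description}
\item[1. Conditional:] She specifies her selection rule, and bases inference on the law of the data given the model it chose.
\item[2. Simultaneous:] She leaves the rule unspecified, and widens the intervals until they cover all coefficients in all candidate models at once.
\end{description}
The second approach is the PoSI method of \citet{berk2013}. It replaces the usual normal quantile by a constant $K$ that depends on the design. For orthogonal designs with $p$ predictors, $K$ is about $\sqrt{2\log p}$. Other designs can be far more expensive, as the next example shows.

\begin{example}[Choosing the Signs]\label{ex:signs}
Let $e_1,\ldots,e_p$ be the standard basis of $\R^p$, let $m=\lfloor p/2\rfloor$, and take the linearly independent predictors
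\[
X_i=e_i+e_p\quad(i<p),\qquad X_p=e_1+\cdots+e_{p-1}+(2m+1)e_p.
\]
The response $Z\sim N(0,I_p)$ is pure noise. The analyst reports the coefficient of $X_p$, adjusted for a set $A$ of $m$ other predictors. The vector $w=X_p-2\sum_{i\in A}X_i$ equals $-1$ on $A$ and $+1$ elsewhere. It is orthogonal to $X_i$ for each $i\in A$, so it is the residual of $X_p$, and the reported $z$-statistic is $w'Z/\sqrt p$.

Suppose she lets $A$ index the $m$ smallest of $Z_1,\ldots,Z_{p-1}$. Then $w_i$ is the sign of $Z_i$ in all but $O_P(\sqrt p)$ places, and $w'Z/p\to\E|Z_1|$ in probability. Any critical value that protects against her must therefore satisfy
\begin{equation}\label{eq:signs}
K\geq\big(\sqrt{2/\pi}-o(1)\big)\sqrt p.
\end{equation}
\end{example}

Direct computation of $K$ involves $p2^{p-1}$ statistics, so in large problems it is replaced by a bound that holds for all designs. The standard bound uses only the number of statistics and the dimension. For an all-subsets search it is asymptotic to $\sqrt{3p}/2\approx0.866\sqrt p$. \citet{berk2013} showed that this value is sharp for arbitrary collections of that many linear statistics. The worst regression design they found gave $0.6363\sqrt p$, and they left open whether a regression design can attain the bound.

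We answer this question for searches of every growing size. The answer is:
\begin{center}
Counting is sharp exactly when the models use a vanishing fraction of the predictors.
\end{center}

\subsection{Conditioning on the Winner}

Although the problem concerns the simultaneous approach, our tool has a parallel in the conditional one. \citet{fithian2014} condition on a {\em selection variable}, and observe that doing so uses up only the information carried by that variable. Everything else in the data is still available. We condition on the outcome of the rule that selects the largest statistic, and use entropy where they use Fisher information.

The result is an identity for the slack in the counting bound. If the slack is small, the winning model is nearly uniformly distributed, and the data given the winner are nearly a fixed vector plus white noise. In regression, that vector is a residual, so it is exactly orthogonal to the other predictors in the model. When the model is large, these constraints can be detected after conditioning on a second variable with very little entropy. But such a variable cannot move a Gaussian vector far from its original law, and this gives a contradiction.

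For small models we use conditioning constructively. A step of forward selection examines each candidate in one direction only. Given the choice, the remaining coordinates of a random Gaussian candidate are untouched, which lets us follow the search until it reaches the bound.

\subsection{Outline}

Section~\ref{sec:problem} states the results, derives the identity, and reviews earlier work. Section~\ref{sec:sparse} constructs designs that attain the bound for sparse searches. Section~\ref{sec:dense} shows that no design does so for dense searches, and Section~\ref{sec:discussion} discusses what remains open. Three lemmas are proved in the Appendix.

\section{The Problem of the Worst Design}\label{sec:problem}

\subsection{The PoSI Constant}

We take the errors to be Gaussian with known variance 1. After projecting onto a space containing the predictors, the design is a nonzero matrix $X\in\R^{d\times p}$ with $d\leq p$, and the error vector is $Z\sim N(0,I_d)$. Write $[p]=\{1,\ldots,p\}$. A {\em model} is a set $M\subseteq[p]$ whose columns are linearly independent. For $j\in M$, let $\ell_{j\cdot M}$ be the residual of $X_j$ on the other columns in $M$, scaled to unit length. The standardized error of the least-squares coefficient of $X_j$ in $M$ is $\ell_{j\cdot M}'Z$.

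For a search over models of size at most $s\leq d$, define
\[
T_s(X)=\max_{|M|\leq s}\;\max_{j\in M}\;|\ell_{j\cdot M}'Z|,\qquad \theta_s(X)=\E\,T_s(X).
\]
Fix $\alpha\in(0,1)$. The {\em PoSI constant} $K_s(X)$ is the $1-\alpha$ quantile of $T_s(X)$, and our object of study is
\[
K^*(p,d,s)=\sup_{X\in\R^{d\times p}}K_s(X).
\]
Since $T_s(X)$ is a 1-Lipschitz function of $Z$, Gaussian concentration gives
\begin{equation}\label{eq:conc}
|K_s(X)-\theta_s(X)|\leq c_\alpha
\end{equation}
for a constant depending only on $\alpha$. We may therefore work with expectations. Concentration also shows that our asymptotic results persist if the variance is estimated independently, with degrees of freedom tending to infinity.

Counting both signs, the number of statistics is at most $\Lambda=2\sum_{k=1}^sk\binom pk$. The {\em counting bound} is
\begin{equation}\label{eq:B}
B(p,d,s)=\sqrt{d\,\big(1-\Lambda^{-2/d}\big)}.
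\end{equation}
It increases with $d$, and $\Lambda\geq2^s$, so $B^2\geq3s/4$. In particular $B\to\infty$ whenever $s\to\infty$.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $H$ is entropy, $h$ is the binary entropy function, and $W_2$ is the quadratic Wasserstein distance. Logarithms are natural. The standard concentration, covering and counting inequalities that we use can be found in \citet{vershynin2018}.

\subsection{Main Results}

Our first result identifies the worst case for sparse searches. It places no condition on $d$ beyond $s\leq d\leq p$.

\begin{theorem}[Sparse Searches]\label{thm:sparse}
If $s\to\infty$ and $s/p\to0$, then
\[
K^*(p,d,s)\;\sim\;B(p,d,s)\;\sim\;\sqrt{d\,\big(1-(s/p)^{2s/d}\big)}.
\]
\end{theorem}

Thus $K^*\sim\sqrt{2s\log(p/s)}$ if $s\log(p/s)/d\to0$. If instead that ratio tends to infinity, $K^*$ is asymptotic to Scheff\'e's constant $\sqrt d$. Dense searches behave differently.

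\begin{theorem}[Dense Searches]\label{thm:dense}
For every $c\in(0,1]$ there is $\varepsilon>0$ such that, for all sufficiently large $p$ and all $cp\leq s\leq d\leq p$,
\[
K^*(p,d,s)\leq(1-\varepsilon)\,B(p,d,s).
\]
\end{theorem}

When $s=d=p$, we have $\Lambda=p2^p$ and $B^2/p\to3/4$. Combining the two theorems with~\eqref{eq:signs} gives the following.

\begin{corollary}[Sharpness of the Counting Bound]\label{cor:main}
Along any sequence with $s\to\infty$, we have $K^*/B\to1$ if and only if $s/p\to0$. For all-subsets searches,
\[
\sqrt{\frac2\pi}\;\leq\;\liminf_{p\to\infty}\frac{K^*(p,p,p)}{\sqrt p}\;\leq\;\limsup_{p\to\infty}\frac{K^*(p,p,p)}{\sqrt p}\;<\;\frac{\sqrt3}2.
\]
\end{corollary}

\subsection{What Conditioning Costs}\label{sec:cost}

We will convert information into distance by the inequality of \citet{talagrand1996}. For every law $\mu$ on $\R^d$, every $r\in\R^d$ and every $D>0$,
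\begin{equation}\label{eq:T2}
W_2^2\big(\mu,\,N(r,DI_d)\big)\leq2D\;\KL\big(\mu\,\big\|\,N(r,DI_d)\big).
\end{equation}
We enlarge the probability space as needed to carry couplings.

\begin{lemma}[Conditioning on a Coarse Variable]\label{lem:coarse}
Let $Z$ be a standard Gaussian vector and $J$ a random variable with finitely many values. There is a standard Gaussian vector $Z^J$, independent of $J$, with $\E\|Z-Z^J\|^2\leq2H(J)$.
\end{lemma}
\begin{proof}
The expected divergence of $\cL(Z\mid J)$ from $N(0,I)$ is the mutual information between $Z$ and $J$, which is at most $H(J)$. For each value of $J$, take an optimal coupling and apply~\eqref{eq:T2}.
\end{proof}

Now fix a design. Let the selection variable $S=(M,j,\pm)$ record the model, coefficient and sign attaining $T_s(X)$, with ties broken by a fixed rule. Put
\begin{equation}\label{eq:rD}
\theta=\theta_s(X),\qquad r=\pm\,\theta\,\ell_{j\cdot M},\qquad D_X=1-\theta^2/d.
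\end{equation}
Here $r$ is a function of $S$, and $D_X>0$ because $\theta\leq\E\|Z\|<\sqrt d$.

\begin{proposition}[Slack in the Counting Bound]\label{prop:slack}
For every design,
\begin{equation}\label{eq:slack}
\big[\log\Lambda-H(S)\big]\;+\;\E\,\KL\big(\cL(Z\mid S)\,\big\|\,N(r,D_XI_d)\big)\;=\;\frac d2\,\log\frac{1-\theta^2/d}{1-B^2/d}.
\end{equation}
Both terms on the left are nonnegative. In particular, $\theta_s(X)\leq B$.
\end{proposition}
\begin{proof}
Since $r'Z=\theta\,T_s(X)$ and $\|r\|=\theta$, we have $\E\|Z-r\|^2=d-\theta^2=dD_X$. Given $S=a$, the density of $Z$ is the standard Gaussian density restricted to $\{S=a\}$ and divided by $\P(S=a)$. The expected divergence is therefore
\[
H(S)+\frac d2\log D_X-\frac{\E\|Z\|^2}2+\frac{\E\|Z-r\|^2}{2D_X}\;=\;H(S)+\frac d2\log D_X.
\]
Finally, $\log\Lambda=-\frac d2\log(1-B^2/d)$, and $S$ takes at most $\Lambda$ values.
\end{proof}

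\subsection{Prior Work}\label{sec:prior}

\citet{berk2013} introduced the PoSI constant and proved the bounds $0.6363$ and $\sqrt3/2$. As far as we know, neither has been improved. \citet{zhang2017} studied bounds of the form~\eqref{eq:B} for general sets of unit vectors, and showed that independent uniform vectors attain them. Regression residuals cannot be placed independently, because all of them are determined by $p$ columns. \citet{bachoc2019} and \citet{bachoc2020} use finite-sample versions of the counting bound as computable critical values. For sparse searches, \citet{bachoc2018} give bounds under restricted isometry conditions, with examples that match them up to constant factors. Theorem~\ref{thm:sparse} supplies the exact worst-case constant, including when the rank limits the growth of $K^*$. See \citet{kuchibhotla2022} and \citet{neufeld2026} for reviews of inference after selection.

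Our use of selection variables resembles that of \citet{fithian2014}, who do not study the size of the PoSI constant. \citet{russo2016} bound selection bias by mutual information. The calculation in Proposition~\ref{prop:slack} is the Gaussian rate--distortion converse of \citet{shannon1959}, with its remainder terms retained.

Other ingredients also have precedents in coding theory. The groups and geometrically decaying weights in Section~\ref{sec:sparse} are adapted from the sparse regression codes of \citet{venkataramanan2014}. The additional step here is to realize the codewords as residuals of a single predictor. \citet{polyanskiy2014} use transportation inequalities to study the outputs of good channel codes. \citet{kudekar2008} show that binary codes with sparse generator matrices stay away from the rate--distortion bound. Theorem~\ref{thm:dense} has a similar flavor, but must handle real matrices that are dense and arbitrarily ill-conditioned. For that purpose we use a regularized form of the column scaling of \citet{barthe1998} and \citet{forster2002}.

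\section{Sparse Searches Attain the Bound}\label{sec:sparse}

\subsection{A Design for Forward Selection}

As in Example~\ref{ex:signs}, the analyst will always report the coefficient of the same predictor. She chooses one control variable from each of $k$ groups of size $g$, by forward selection.

\begin{proposition}[Forward Selection of Controls]\label{prop:forward}
Let $n=d-1$, and suppose $k,g\to\infty$ with $k\log g=O(n)$. There are designs $X\in\R^{d\times(kg+1)}$ for which
\[
\theta_{k+1}(X)^2\geq(1-o(1))\,n\,\big(1-g^{-2k/n}\big).
\]
\end{proposition}

\begin{proof}
Set $a=\sqrt{2\log(g)/n}$ and $t_j=\exp\{-(j-1)a^2/2\}$ for $j\in[k]$. The assumptions give $k/n\to0$, $ka^2=O(1)$ and $a\to0$. In particular $\|t\|$ is of order $\sqrt k$.

Draw independent vectors $x_{jl}\sim N(0,I_n/n)$ for $j\in[k]$ and $l\in[g]$, independently of $Z$. The columns of the design are the vectors $(x_{jl},-t_j)\in\R^d$, together with $e_d$. Write $Z=(z,Z_d)$ with $z\in\R^n$.

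The analyst chooses $x_1,\ldots,x_k$ in turn. At step $j$, let $z_j$ be the residual of $z$ on $x_1,\ldots,x_{j-1}$, and let $u_j=z_j/\|z_j\|$. She takes $x_j$ to be the member of group $j$ that maximizes $x_{jl}'u_j$. Call this maximum $a_j$.

Condition on $z$ and the earlier groups. The choice depends only on the components of the candidates along $u_j$. Hence $\sqrt n\,a_j$ is the maximum of $g$ independent standard Gaussians, and $x_j-a_ju_j$ is an independent $N(0,(I_n-u_ju_j')/n)$ vector.

Let $(x_1,\ldots,x_k)=Q\Gamma$ be the Gram--Schmidt factorization, with $\Gamma$ upper triangular. Since $u_j$ is orthogonal to $x_1,\ldots,x_{j-1}$, the entries of $\Gamma$ above the diagonal are independent $N(0,1/n)$ variables, and $n(\Gamma_{jj}^2-a_j^2)\sim\chi^2_{n-j}$. By Jensen's inequality, the part above the diagonal has expected norm at most that of a full $k\times k$ matrix of such variables, which is at most $2\sqrt{k/n}$. Also $\max_ja_j^2=O_P(\log(kg)/n)=o_P(1)$. Chebyshev's inequality and a union bound give $\max_j|\Gamma_{jj}^2-a_j^2-1|=o_P(1)$, since $k/n\to0$. Thus
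\begin{equation}\label{eq:Gamma}
\|\Gamma-I_k\|=o_P(1).
\end{equation}

Next we follow the residuals. They satisfy
\[
Q_j'z=\|z_j\|\,a_j/\Gamma_{jj},\qquad\|z_{j+1}\|^2=\|z_j\|^2\,\big(1-a_j^2/\Gamma_{jj}^2\big).
\]
A maximum of $g$ independent standard Gaussians, divided by $\sqrt{2\log g}$, tends to 1 in mean square. So $\sum_j(a_j-a)^2=o_P(ka^2)$. Taking logarithms in the recursion and using $ka^2=O(1)$, we find that $\|z_j\|=\|z\|\,t_j\,(1+o_P(1))$ uniformly in $j$. Therefore
\begin{equation}\label{eq:Qz}
\big\|Q'z-a\|z\|\,t\big\|=o_P\big(a\|z\|\,\|t\|\big).
\end{equation}

Consider the model consisting of $e_d$ and the $k$ chosen columns. The vector
\[
w=\big(Q(\Gamma')^{-1}t,\;1\big)
\]
lies in the span of this model and is orthogonal to each $(x_j,-t_j)$. It is thus proportional to the residual of $e_d$. By~\eqref{eq:Gamma} and~\eqref{eq:Qz},
\[
T_{k+1}(X)\;\geq\;\frac{w'Z}{\|w\|}\;=\;(1+o_P(1))\,a\sqrt n\,\|t\|.
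\]
Moreover,
\[
a^2\|t\|^2=\frac{a^2}{1-e^{-a^2}}\,\big(1-e^{-ka^2}\big)\;\sim\;1-g^{-2k/n}.
\]
Since $T_{k+1}(X)\geq0$, the mean of $\theta_{k+1}(X)$ over the random design is at least $(1-o(1))\,a\sqrt n\,\|t\|$. Some realization of the design does at least as well as this mean.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

We have $(p/s)^s\leq\Lambda\leq2s(ep/s)^s$, so $\log\Lambda\sim s\log(p/s)$. The map $x\mapsto1-e^{-x}$ preserves asymptotic equivalence of positive sequences, which gives the stated form of $B$. The upper bound on $K^*$ follows from Proposition~\ref{prop:slack} and~\eqref{eq:conc}.

For the lower bound, put $n=d-1$, $k=s-1$ and $g=\lfloor(p-1)/k\rfloor$. Then $k,g\to\infty$ and $k\log g\sim\log\Lambda$. Adding columns to a design or enlarging $s$ cannot decrease $\theta_s$. By passing to subsequences, we may assume that $k\log(g)/n$ is bounded or tends to infinity. In the first case Proposition~\ref{prop:forward} finishes the proof.

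In the second case $B^2\sim d$. Fix $R>0$ and use the smaller parameters
\[
k_1=\min\Big\{k,\;\max\big(\lceil Rn/\log g\rceil,\,\lceil\sqrt n\,\rceil\big)\Big\},\qquad g_1=\big\lceil e^{Rn/k_1}\big\rceil.
\]
Eventually $k_1\geq Rn/\log g$, so $g_1\leq g$. Also $k_1\to\infty$ and $k_1=o(n)$, so $g_1\to\infty$ and $k_1\log(g_1)/n\to R$. Proposition~\ref{prop:forward} gives $\liminf(K^*)^2/d\geq1-e^{-2R}$. Now let $R\to\infty$. \qed

\section{Dense Searches Do Not}\label{sec:dense}

\subsection{What Attaining the Bound Would Require}

Let $\Ber(\beta)^q$ be the law of a subset of $[q]$ that contains each index independently with probability $\beta$. The main technical result says that a vector satisfying a random positive fraction of $q$ fixed linear equations cannot be made to look standard Gaussian by adding noise of variance less than 1.

\begin{proposition}[Noise Cannot Hide the Constraints]\label{prop:rigid}
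Fix $\beta,D\in(0,1)$. There is no sequence, indexed by $q\to\infty$, of invertible matrices $X\in\R^{q\times q}$, random sets $A\subseteq[q]$, and random vectors $r,G,Z\in\R^q$ such that:
\begin{enumerate}[(a)]
\item $r$ takes finitely many values, and $X_i'r=0$ for every $i\in A$;
\item $\KL\big(\cL(A)\,\|\,\Ber(\beta)^q\big)=o(q)$;
\item $G$ and $Z$ are standard Gaussian, $G$ is independent of $(r,A)$, and $\E\|Z-r-\sqrt D\,G\|^2=o(q)$.
\end{enumerate}
\end{proposition}\begin{proof}[Proof of Theorem~\ref{thm:dense}, given Proposition~\ref{prop:rigid}]
Suppose the theorem fails. By~\eqref{eq:conc} and Proposition~\ref{prop:slack}, there are designs with $p\to\infty$, $s\geq cp$ and $\theta/B\to1$. Pass to a subsequence along which $s/p$ and $d/p$ converge, and set
\[
\beta=\min\{\lim s/p,\;1/2\},\qquad\delta=\lim d/p,\qquad D=e^{-2h(\beta)/\delta}\in(0,1).
\]
Then $\log\Lambda=p\,h(\beta)+o(p)$, and both $1-B^2/d$ and $D_X$ tend to $D$. The right side of~\eqref{eq:slack} is $o(p)$, so each term on the left is $o(p)$.

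Take $S=(M,j,\pm)$ and $r$ as in~\eqref{eq:rD}, and let $A=M\setminus\{j\}$. Because $r$ is a multiple of a residual, $X_i'r=0$ for $i\in A$. Also $H(A)\geq H(S)-\log(2p)=p\,h(\beta)-o(p)$, whence
\[
\KL\big(\cL(A)\,\|\,\Ber(\beta)^p\big)=-H(A)+\E|A|\,\log\frac{1-\beta}\beta-p\log(1-\beta)=o(p).
\]
Here we used $|A|\leq s=\beta p+o(p)$ if $\beta<1/2$. If $\beta=1/2$, the middle term vanishes.

Apply~\eqref{eq:T2} to $\cL(Z\mid S)$ for each value of $S$. This gives a standard Gaussian $G$, independent of $S$, with $\E\|Z-r-\sqrt{D_X}\,G\|^2=o(p)$. The same holds with $D$ in place of $D_X$.

Let $q$ be the rank of $X$. Then $q\geq\theta^2$, since $T_s(X)$ is at most the length of the projection of $Z$ onto the column space. So $q$ is of order $p$. Keep $q$ linearly independent columns, intersect $A$ with their indices, and project $r,G,Z$ onto their span. Neither the divergence nor the coupling error increases. We obtain (a)--(c), contradicting Proposition~\ref{prop:rigid}.
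\end{proof}

\subsection{Three Lemmas}

The proofs of the following lemmas are in Appendix~\ref{app:lemmas}. The first is the one-dimensional version of Proposition~\ref{prop:rigid}.

\begin{lemma}[Approximate Atoms]\label{lem:atom}
There are $c_0,C_0>0$, depending only on $\beta$ and $D$, such that for every real random variable $R$, every independent $\xi\sim N(0,1)$ and every $x\in\R$,
\[
\P(|R-x|\leq c_0)\leq\frac\beta2+C_0\,W_2^2\big(\cL(R+\sqrt D\,\xi),\,N(0,1)\big).
\]
\end{lemma}

If the columns of $X$ were orthonormal, we could sum this inequality over the variables $X_i'r$, each of which has an atom at zero. In general the columns may be nearly collinear on many different scales. We begin by putting them on an equal footing.

\begin{lemma}[Balancing the Columns]\label{lem:balance}
For any invertible $X$ and any $\tau\in(0,1)$, the columns can be multiplied by positive constants so that $X_i'(I+XX')^{-1}X_i=\tau$ for every $i$.
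\end{lemma}

The last lemma says that a vector in a well-spread subspace is controlled by a random sample of its coordinates, apart from a small exceptional set. What matters is that the set is much smaller than $\tau q$. Write $t_A$ for the vector $t$ with its coordinates outside $A$ set to zero.

\begin{lemma}[Sampling a Subspace]\label{lem:sample}
There is $C_1=C_1(\beta)$ such that for each sufficiently small $\tau>0$, the following holds for some $c_1>0$ and all large $q$. Let $F\subseteq\R^q$ be a subspace whose orthogonal projection has diagonal entries at most $2\tau$, and let $A\sim\Ber(\beta)^q$. With probability at least $1-e^{-c_1q}$, every $t\in F$ admits a set $E\subseteq[q]$ with
\[
|E|\leq\tau^{3/2}q\qquad\text{and}\qquad\|t_{E^c}\|\leq C_1\|t_A\|.
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Suppose such a sequence exists. The constants $C_0,\ldots,C_4$ below depend only on $\beta$ and $D$. We will choose a small $\zeta\in(0,1/2)$, then a large $b_*>1$, then a small $\tau$. These remain fixed as $q\to\infty$.

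Put $\tZ=r+\sqrt D\,G$. By (c) and Lemma~\ref{lem:coarse}, for any function $J$ of $(r,A)$ there is a standard Gaussian $Z^J$, independent of $J$, such that
\begin{equation}\label{eq:side}
\E\|\tZ-Z^J\|^2\leq4H(J)+o(q).
\end{equation}
The $o(q)$ term does not depend on $J$. Given $J$, the vector $G$ is still standard Gaussian and independent of $r$.

\paragraph{Splitting the spectrum.}
Rescale the columns as in Lemma~\ref{lem:balance}, which preserves (a). Let $X=\sum_a\sigma_au_av_a'$ be a singular value decomposition, so that
\begin{equation}\label{eq:balanced}
\sum_a\frac{\sigma_a^2}{1+\sigma_a^2}\,v_{ai}^2=\tau\qquad\text{for every }i.
\end{equation}
For $b\geq1$, define
\[
F_b=\mathrm{span}\{v_a:\sigma_a^2>b\},\qquad U^{(b)}=\sum_{a:\,\sigma_a^2\leq b}\sigma_au_av_a',\qquad m(b)=\sum_a\min(\sigma_a^2,b),
\]
and let $\nu(b)=\dim F_b$. By~\eqref{eq:balanced}, the projection onto $F_1$ has diagonal entries at most $2\tau$, and $\tau q\leq m(1)\leq2\tau q$.

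The matrix $U^{(b)}$ has squared Frobenius norm $m(b)-b\nu(b)$ and squared operator norm at most $b$. So (c) gives, for large $q$ and all $b\in[1,b_*]$,
\begin{equation}\label{eq:low}
\E\|(U^{(b)})'r\|^2\leq\E\|(U^{(b)})'\tZ\|^2\leq\Big(\sqrt{m(b)}+o(\sqrt q)\Big)^2\leq2m(b).
\end{equation}
Write $y=X'r$. Then $y_A=0$, and $y-(U^{(b)})'r\in F_b$ for every $b$.

\paragraph{The exceptional set.}
Any two laws $P,Q$ satisfy $P(\Omega)\log\{1/Q(\Omega)\}\leq\KL(P\|Q)+\log2$ for every event $\Omega$. By (b), the conclusion of Lemma~\ref{lem:sample} for $F=F_1$ therefore holds for our set $A$ with probability $1-o(1)$.

When it holds, apply it to $t=y-(U^{(1)})'r$ to choose a set $E$. Since $y_A=0$, we have $\|t_A\|\leq\|(U^{(1)})'r\|$, and so $\|y_{E^c}\|\leq(1+C_1)\|(U^{(1)})'r\|$. When it fails, put $E=[q]$.

Thus $E$ is a function of $(r,A)$ with at most $1+\exp\{q\,h(\tau^{3/2})\}$ values. Set $C_2=4(1+C_1)^2$ and $\eta=2h(\tau^{3/2})/\tau$, and note that $\eta\to0$ as $\tau\to0$. For large $q$,
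\begin{equation}\label{eq:E}
\E\|y_{E^c}\|^2\leq C_2\tau q,\qquad\E|E|\leq\eta\tau q,\qquad H(E)\leq\eta\tau q.
\end{equation}
For each $q$, one of the following two cases applies.

\paragraph{Case 1: $b\nu(b)>\zeta m(b)$ for all $b\in[1,b_*]$.}
Here there are many large singular values, and we show that $r$ is too small in the corresponding directions. Since $m'(b)=\nu(b)$ almost everywhere, integration gives $m(b_*)\geq b_*^\zeta\,m(1)$. Hence
\[
\nu(b_*)\geq\zeta\,b_*^{\zeta-1}\,\tau q.
\]
Let $\Pi$ be the orthogonal projection onto $\{Xv:v\in F_{b_*},\ v_E=0\}$. This subspace is determined by $E$, and its expected dimension $\bar\nu$ is at least $\nu(b_*)-\eta\tau q$. A unit vector $Xv$ in the subspace has $\|v\|\leq b_*^{-1/2}$ and $(Xv)'r=v'y_{E^c}$. Therefore $\E\|\Pi r\|^2\leq C_2\tau q/b_*$.

Apply~\eqref{eq:side} with $J=E$. Both $Z^J$ and $G$ are independent of $\Pi$, so $\E\|\Pi Z^J\|^2=\E\|\Pi G\|^2=\bar\nu$. The triangle inequality in $L^2$ gives
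\[
(1-\sqrt D)\sqrt{\bar\nu}\;\leq\;\sqrt{C_2\tau q/b_*}+\sqrt{4\eta\tau q+o(q)}.
\]
Squaring and dividing by $\tau q$, we obtain
\begin{equation}\label{eq:case1}
(1-\sqrt D)^2\,\zeta\,b_*^{\zeta-1}\;\leq\;\frac{2C_2}{b_*}+9\eta+o(1).
\end{equation}

\paragraph{Case 2: $b\nu(b)\leq\zeta m(b)$ for some $b\in[1,b_*]$.}
Here there are few large singular values, and we can afford to condition on their contribution. Write $U=U^{(b)}$ and $m=m(b)\geq\tau q$. Let $w_i=\|U_i\|$ be the length of the $i$th column, and let $\bar w=\sum_iw_i^2$. Then $m/2\leq\bar w\leq m$ and $w_i^2\leq b$.

Put $t=(y-U'r)_{E^c}$. This vector lies in a subspace determined by $E$, of dimension at most $\nu(b)$, and
\begin{equation}\label{eq:atoms}
U_i'r=-t_i\qquad\text{for }i\in A\setminus E.
\end{equation}
By~\eqref{eq:low} and~\eqref{eq:E}, $\E\|t\|^2\leq C_3m$ with $C_3=2C_2+4$. Except with probability $\beta/16$, then, $t$ lies in the ball of radius $\sqrt{16C_3m/\beta}$ in that subspace.

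For each value of $E$, choose a net of this ball with mesh $c_0\sqrt{\beta m/32}$. The ratio of radius to mesh depends only on $\beta$ and $D$, so the net can be taken to have at most $e^{C_4\nu(b)}$ points. Let $\hat t$ be the net point nearest to $t$, and let $J=(E,\hat t)$. Then
\begin{equation}\label{eq:HJ}
b\,H(J)\leq b\,\eta\tau q+C_4\,b\,\nu(b)\leq(b_*\eta+C_4\zeta)\,m.
\end{equation}
We will bound the quantity
\[
\Psi=\sum_iw_i^2\;\P\big(|U_i'r+\hat t_i|\leq c_0w_i\big)
\]
from both sides.

For the lower bound, superadditivity of divergence from a product law and Pinsker's inequality give $2\sum_i\{\P(i\in A)-\beta\}^2=o(q)$. Hence $\sum_iw_i^2\,\P(i\in A)=\beta\bar w+o(q)$. By~\eqref{eq:E}, $\sum_iw_i^2\,\P(i\in E)\leq b_*\eta m$. When $t$ is in the ball,
\[
\sum_{i:\,|t_i-\hat t_i|>c_0w_i}w_i^2\;\leq\;\frac{\|t-\hat t\|^2}{c_0^2}\;\leq\;\frac{\beta m}{32}\;\leq\;\frac{\beta\bar w}{16}.
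\]
The event that $t$ is outside the ball costs at most a further $\beta\bar w/16$. So~\eqref{eq:atoms} yields
\[
\Psi\geq\frac{7\beta}8\,\bar w-b_*\eta m-o(q).
\]

For the upper bound, condition on $J$, which fixes $\hat t$. For each $i$ with $w_i>0$, apply Lemma~\ref{lem:atom} to $R=U_i'r/w_i$ and $\xi=U_i'G/w_i$. The variable $U_i'Z^J/w_i$ is conditionally $N(0,1)$, so it supplies a coupling for the Wasserstein distance. Summing over $i$ and using~\eqref{eq:side},
\[
\Psi\;\leq\;\frac\beta2\,\bar w+C_0\,\E\|U'(\tZ-Z^J)\|^2\;\leq\;\frac\beta2\,\bar w+4C_0\,b\,H(J)+o(q).
\]
Combine the two bounds with~\eqref{eq:HJ} and $\bar w\geq m/2$, and divide by $m$. This gives
\begin{equation}\label{eq:case2}
\frac{3\beta}{16}\;\leq\;4C_0C_4\,\zeta+(1+4C_0)\,b_*\eta+o(1).
\end{equation}

\paragraph{Choosing the parameters.}
Take $\zeta\in(0,1/2)$ with $4C_0C_4\zeta\leq\beta/16$. Next take $b_*>1$ with $(1-\sqrt D)^2\zeta\,b_*^\zeta\geq3C_2$. Finally, take $\tau$ small enough that Lemma~\ref{lem:sample} applies, $9\eta<C_2/b_*$, and $(1+4C_0)b_*\eta\leq\beta/16$. Then both~\eqref{eq:case1} and~\eqref{eq:case2} fail for large $q$, a contradiction. \qed

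\section{Discussion}\label{sec:discussion}

For sparse searches, the counting bound is the best first-order critical value available without looking at the design. This remains true if the analyst names her coefficient of interest in advance and searches only over the controls, as she does in Section~\ref{sec:sparse}. For all-subsets searches, the bound is too large by a factor that stays above 1. Example~\ref{ex:signs} shows that this factor is asymptotically less than $1.086$, whereas the previous lower bound left room for a factor of $1.36$.

We have not determined the worst-case constant for dense searches, nor shown that $K^*(p,p,p)/\sqrt p$ converges. The proof of Theorem~\ref{thm:dense} gives no useful numerical value of $\varepsilon$. It uses only the orthogonality of a residual to the included predictors. A residual of $X_j$ must also lie in the span of the model, and this second set of constraints may be the way to a sharper bound.

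\appendix

\section{Proofs of Lemmas~\ref{lem:atom}--\ref{lem:sample}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:atom}]
Suppose the inequality fails with $c_0=1/n$ and $C_0=n$ for every $n$. Then there are $R_n$ and $x_n$ with $\P(|R_n-x_n|\leq1/n)>\beta/2$, such that the squared Wasserstein distance from $R_n+\sqrt D\,\xi$ to $N(0,1)$ is at most $1/n$. Dividing characteristic functions shows that $R_n$ converges in law to $N(0,1-D)$. The limit is continuous, so the distribution functions converge uniformly. Hence $\sup_x\P(|R_n-x|\leq1/n)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
For $u\in\R^q$, let
\[
f(u)=\log\det\Big(I+\sum_ie^{u_i}X_iX_i'\Big)-\tau\sum_iu_i.
\]
By the Cauchy--Binet formula, the determinant equals $\sum_{M\subseteq[q]}\det(X_M'X_M)\exp(\sum_{i\in M}u_i)$, and every coefficient is positive. Keeping only the term $M=\{i:u_i>0\}$ gives $f(u)\geq\min(\tau,1-\tau)\sum_i|u_i|-C$, for some $C$ depending on $X$. Thus $f$ has a minimizer. The equations $\nabla f=0$ are the required identities for the columns $e^{u_i/2}X_i$.
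\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Write $A=A_1\cup A_2$, where $A_1$ and $A_2$ are independent $\Ber(\rho)^q$ sets and $\rho=1-\sqrt{1-\beta}$. We use $A_1$ to control all but a small subspace of $F$, and $A_2$ to control that subspace.

Let $V_i\in F$ be the projection of $e_i$. On $F$ we have $\sum_iV_iV_i'=I$, and $\|V_i\|^2\leq2\tau$ by assumption. The operator $\Gamma=\sum_{i\in A_1}V_iV_i'$ on $F$ satisfies
\[
\E\,\mathrm{tr}\,(\Gamma-\rho I)^2=\rho(1-\rho)\sum_i\|V_i\|^4\leq4\rho\tau^2q.
\]
Let $F^0$ be the span of its eigenvectors with eigenvalues below $\rho/2$. Then $\E\dim F^0\leq16\tau^2q/\rho$. By interlacing, adding an index to $A_1$ changes $\dim F^0$ by at most one. The bounded differences inequality now gives
\[
\dim F^0\leq k:=\lceil17\tau^2q/\rho\rceil
\]
except with probability $\exp(-2\tau^4q)$. Condition on an $A_1$ for which this holds.

The sets $\{i:v_i>1\}$, for $v\in F^0$, form a class of VC dimension at most $k$. Indeed, any $k+1$ coordinates satisfy a nontrivial relation $\sum_i\lambda_iv_i=0$ on $F^0$, and we may assume $\sum_i\lambda_i\geq0$. If $v_i>1$ held on exactly those coordinates with $\lambda_i>0$, then $\sum_i\lambda_i(v_i-1)$ would be both positive and equal to $-\sum_i\lambda_i$.

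By the Sauer--Shelah lemma and rescaling, there are thus at most $(eq/k)^{2k}$ level sets $\{i:|v_i|>x\}$ with $v\in F^0$ and $x>0$. By Chernoff's bound, a fixed set of size at least $\tau^{3/2}q$ has less than a fraction $\rho/2$ of its elements in $A_2$ with probability at most $\exp(-\rho\tau^{3/2}q/8)$. Since $2k\log(eq/k)=O(\tau^2\log(1/\tau))\,q$, a union bound applies for small $\tau$. Except with probability $\exp(-\rho\tau^{3/2}q/16)$, every level set of at least that size has a fraction $\rho/2$ or more in $A_2$.

Suppose both good events hold, and put $\kappa=\sqrt{2/\rho}$. Decompose $t\in F$ as $t^0+t^1$, with $t^0\in F^0$ and $t^1\perp F^0$. Since $\|t_{A_1}\|^2=t'\Gamma t\geq(\rho/2)\|t^1\|^2$, we have
\[
\|t^1\|\leq\kappa\|t_A\|,\qquad\|t^0_A\|\leq(1+\kappa)\|t_A\|.
\]
Let $E$ index the $\lfloor\tau^{3/2}q\rfloor$ entries of $t^0$ that are largest in absolute value. Any level set of $t^0$ that meets $E^c$ has more than $\tau^{3/2}q$ elements. So for every $x>0$,
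\[
\#\{i\notin E:|t^0_i|>x\}\;\leq\;\kappa^2\,\#\{i\in A:|t^0_i|>x\}.
\]
Integrating against $2x\,dx$ gives $\|t^0_{E^c}\|\leq\kappa\|t^0_A\|$. Therefore $\|t_{E^c}\|\leq\kappa(2+\kappa)\|t_A\|$, and we may take $C_1=\kappa(2+\kappa)$.
\end{proof}

\end{document}
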